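\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\nop}{\ensuremath{\mathsf{nop}}}
\newcommand{\inp}{\ensuremath{\mathsf{inp}}}
\newcommand{\out}{\ensuremath{\mathsf{out}}}
\newcommand{\set}{\ensuremath{\mathsf{set}}}
\newcommand{\res}{\ensuremath{\mathsf{res}}}
\newcommand{\swap}{\ensuremath{\mathsf{swap}}}
\newcommand{\used}{\ensuremath{\mathsf{used}}}
\newcommand{\free}{\ensuremath{\mathsf{free}}}
\newcommand{\enter}{\ensuremath{\mathsf{enter}}}
\newcommand{\Sp}{\operatorname{Split}}
\newcommand{\Mir}{\operatorname{Mirror}}
\newcommand{\key}{s_{\mathrm{key}}}
\newcommand{\val}{\mathit{sup}}
\newcommand{\sig}{\mathit{sig}}
\newcommand{\edge}[1]{\xrightarrow{\;#1\;}}
\newcommand{\bedge}[1]{\xleftarrow{\;#1\;}}
\newcommand{\fbedge}[1]{\xleftrightarrow{\;#1\;}}

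\title{A Short Proof of the Hardness of Boolean Net Synthesis\\ for 77 Types of Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a boolean Petri net, every place holds one bit, and every transition acts on it by one of the interactions \nop, \inp, \out, \set, \res, \swap, \used\ and \free.
A type of nets is a set $\tau$ of permitted interactions, and synthesis asks for a $\tau$-net whose state graph is a given transition system (TS, for short).
Tredup and Rosenke showed for 77 types that feasibility, the decision version of synthesis, and language viability are NP-complete, even for TSs without loops and parallel arcs.
Their proof has six reductions and a long list of regions, given event by event.

We prove the same theorem from a single TS.
It consists of labeled paths of four kinds, and a single cutting argument solves all of its separation problems but one.
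The remaining one encodes satisfiability.
Two substitutions of arcs by paths, neither of which depends on the formula, carry the construction over to all 77 types.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the main theorem of Tredup and Rosenke~\cite{TR18} on the complexity of boolean net synthesis.
By the theory of regions~\cite{BBD15}, a TS is the state graph of a $\tau$-net exactly if it has the state separation property (SSP) and the event state separation property (ESSP) for $\tau$.
For elementary net systems, Hiraishi~\cite{H94} showed that single separation problems are NP-complete, and Badouel, Bernardinello and Darondeau~\cite{BBD97} showed the same for feasibility.
For flip flop nets, Schmitt~\cite{S96} found a polynomial time algorithm.
The theorem of~\cite{TR18} establishes hardness for 77 types.
It was later published in two parts, for 68 types in~\cite{TR19} and for nine in~\cite{T19a}, and Tredup~\cite{T19b} determined the degree bounds under which hardness persists.

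The reductions in~\cite{TR18,T19a,T19b} start from one-in-three satisfiability and make one \emph{key event} inhibitable at one \emph{key state} exactly if the formula has a model.
Much of the work goes into showing that all other separation problems are solvable as well, and this is done anew for each reduction.
We avoid that work in two ways.
Firstly, every occurrence of a variable gets its own event.
Then, apart from one pair, no two events share more than one gadget, and regions are obtained by cutting paths.
Secondly, the type is dealt with afterwards, by two general lemmas on substituting arcs.
The substitution used for the types with \swap\ replaces an arc by a word that can never act as a negation, so no gadgets are needed to rule out \swap.

Several ingredients are borrowed.
The key event and key state, clause paths whose ends are forced to differ, and the chain of connector states are taken from~\cite{TR18}, and clause paths with key events at their ends appear in~\cite{T19b}.
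The pattern of arcs in our second substitution occurs inside the translator gadgets of~\cite{TR18} and in the joining of~\cite{T19a}; here it is applied to every arc of a TS.
Our first substitution, splitting an event into two halves, is the folklore way to remove side conditions from a net.
The proof relies only on the NP-completeness of satisfiability and on the characterization of feasibility by regions.

Section~\ref{sec:main} presents the reduction.
Three verifications are postponed to Sections~\ref{sec:tech} and~\ref{sec:secondary}.

\section{Preliminary Notions}

We use the terminology of~\cite{BBD15,TR18}.
The \emph{interactions} are the following partial maps on $\{0,1\}$, where a dash means undefined:
\[
\begin{array}{c|cccccccc}
 & \nop & \inp & \out & \set & \res & \swap & \used & \free\\ \hline
0 & 0 & - & 1 & 1 & 0 & 1 & - & 0\\
1 & 1 & 0 & - & 1 & 0 & 0 & 1 & -
\end{array}
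\]
A \emph{type} $\tau$ is a set of interactions.
A \emph{$\tau$-net} has finitely many places and transitions, an initial value in $\{0,1\}$ for each place, and an interaction from $\tau$ for each pair of a place and a transition.
A transition can fire if all its interactions are defined on the current values, and firing applies them.
The \emph{state graph} of the net consists of the reachable markings and the firings between them.

A \emph{TS} is a finite directed graph of \emph{states} whose arcs are labeled with \emph{events}.
No two arcs leaving a state have the same label, and all states are reachable from an initial state.
An arc $s\edge{e}t$ is an \emph{$e$-arc}.
We call $s$ a \emph{source} of $e$, call $t$ a \emph{target} of $e$, and call both \emph{endpoints} of $e$.
An event \emph{occurs} at its sources.
We write $s\fbedge{e}t$ for the two arcs $s\edge{e}t$ and $t\edge{e}s$.
A TS is \emph{modest} if it has no loops, no two arcs with the same source and the same target, and no unused events.

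A \emph{$\tau$-region} consists of a \emph{support} $\val$, which gives each state a value in $\{0,1\}$, and a \emph{signature} $\sig$, which gives each event an interaction from $\tau$, such that $\sig(e)$ maps $\val(s)$ to $\val(t)$ for every arc $s\edge{e}t$.
We identify a support with its set of states of value $1$.
A region, or a set of states, \emph{separates} two states if it gives them different values.
A region \emph{inhibits} $e$ at $s$ if $\sig(e)$ is undefined on $\val(s)$.
A TS has the \emph{$\tau$-SSP} if any two distinct states are separated by a $\tau$-region.
It has the \emph{$\tau$-ESSP} if, whenever $e$ does not occur at $s$, some $\tau$-region inhibits $e$ at $s$.

A TS is \emph{$\tau$-feasible} if it is isomorphic to the state graph of a $\tau$-net.
This holds if and only if it has the $\tau$-SSP and the $\tau$-ESSP~\cite{BBD15}.
As in~\cite{TR18}, \emph{$\tau$-language viability} is identified with the $\tau$-ESSP.\footnote{In terms of nets, this asks for a $\tau$-net and a map from the states to its markings that preserves the initial state, the arcs and the sets of enabled events. The net then has the language of the TS. Equality of languages without such a map is a weaker condition, which is not the one analyzed in the proofs of~\cite{TR18} or here.}

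The \emph{dual} $\tilde\tau$ of $\tau$ is obtained by exchanging \inp\ with \out, \set\ with \res, and \used\ with \free.
Complementing the support turns $\tau$-regions into $\tilde\tau$-regions.
Hence $\tau$ and $\tilde\tau$ define the same SSP and the same ESSP.

\section{One Construction and Two Substitutions yield the NP-completeness of Feasibility for 77 Types}\label{sec:main}

The theorem to be proved is the following.

\begin{theorem}[Tredup and Rosenke~\cite{TR18}]\label{thm:main}
Put $\tau_1=\{\nop,\inp,\out\}$, $\tau_2=\{\nop,\inp,\res,\swap\}$, $\tau_3=\{\nop,\inp,\set\}$ and $\tau_4=\{\nop,\set,\swap\}$.
Suppose that
\begin{enumerate}
\item $\tau$ is the union of $\tau_1$, $\tau_2$ or $\tilde\tau_2$ with a subset of $\{\used,\free\}$, or
\item $\tau$ contains $\tau_3$ or $\tilde\tau_3$, or
\item $\tau$ is the union of $\tau_4$, $\tilde\tau_4$ or $\tau_4\cup\tilde\tau_4$ with a nonempty subset of $\{\used,\free\}$.
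\end{enumerate}
Then $\tau$-feasibility and $\tau$-language viability of modest TSs are both NP-complete.
\end{theorem}

Both problems are in NP, since one region for each of the polynomially many separation problems is a certificate.
For hardness we may replace $\tau$ by its dual, and so we assume one of the following cases:
\begin{itemize}
\item[(I)] $\tau$ contains \nop, \inp\ and one of $\out,\set$, but not \swap;
\item[(II)] $\tau$ contains \nop, \swap, \used\ and one of $\set,\res$;
\item[(III)] $\tau$ contains \nop, \swap, \inp\ and one of $\set,\res$.
\end{itemize}
Indeed, up to duality, items 1 and 2 fall under (I) if $\swap\notin\tau$ and under (III) otherwise, and item 3 falls under (II).
If two cases apply, we fix one of them.

\subsection{Substitutions in Transition Systems}

Let $A$ be a modest TS.
Its \emph{splitting} $\Sp(A)$ has two events $e',e''$ for each event $e$ of $A$.
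It replaces every arc $\alpha=(s\edge{e}t)$ by
\[ s\edge{e'}m_\alpha\edge{e''}t \]
with a new state $m_\alpha$.
Suppose also that no two arcs of $A$ with the same label share an endpoint.
Then its \emph{mirroring} $\Mir(A)$ has two events $u_e,v_e$ for each event $e$ of $A$.
It replaces every arc $\alpha=(s\edge{e}t)$ by
\[ s\fbedge{u_e}\alpha_1\edge{v_e}\alpha_2\fbedge{v_e}\alpha_3\fbedge{u_e}t \]
with new states $\alpha_1,\alpha_2,\alpha_3$.
Both results are modest TSs with the initial state of $A$.
We call the states of $A$ \emph{old}.

Splitting lets us disregard the interaction by which an event is inhibited.
Call a TS \emph{weakly $\tau$-feasible} if it has the $\tau$-SSP and, whenever $e$ does not occur at $s$, the support of some $\tau$-region contains all sources of $e$ but not $s$.

\begin{lemma}\label{lem:split}
Let $\tau$ be in case (I) or (III).
If $A$ is weakly $\tau$-feasible, then $\Sp(A)$ is $\tau$-feasible.
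\end{lemma}

The next notion does not mention a type at all.
A set $X$ of states is \emph{elementary} if, for every event $e$, all $e$-arcs leave $X$, or all $e$-arcs enter $X$, or no $e$-arc crosses the border of $X$.
These are the regions of Ehrenfeucht and Rozenberg~\cite{ER90}.
Complements of elementary sets are elementary.
Call $A$ \emph{fully separated} if
\begin{itemize}
\item[(S1)] any two distinct states are separated by an elementary set, and
\item[(S2)] whenever $s$ is not an endpoint of $e$, some elementary set contains all endpoints of $e$ but not $s$.
\end{itemize}

\begin{lemma}\label{lem:mirror}
Let $A$ be modest and fully separated, and let no two arcs with the same label share an endpoint.
In case (I), $A$ is weakly $\tau$-feasible.
In case (II), $\Mir(A)$ is $\tau$-feasible.
In case (III), $\Mir(A)$ is weakly $\tau$-feasible.
\end{lemma}

Both lemmas are proved in Section~\ref{sec:tech}.

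\subsection{The Reduction Scheme}

We reduce from satisfiability of a CNF $\varphi$ in which each clause is a nonempty set of only positive or only negative literals.
This problem is NP-complete~\cite{G78}: in an arbitrary CNF, replace every literal $\neg x$ by a new variable $\bar x$, and add the clauses $x\vee\bar x$ and $\neg x\vee\neg\bar x$.

An \emph{occurrence} is a pair of a clause and one of its literals.
It is positive or negative as the literal is.
Our events are the occurrences and two more events $k$ and $z$.
The \emph{gadgets} are the following disjoint paths, where each $\bullet$ is a state of its own.
\begin{itemize}
\item There is one \emph{key gadget}
\[ \bullet\bedge{k}\bullet\edge{z}\key . \]
\item A positive clause with occurrences $a_1,\dots,a_r$ has the gadget
\[ \bullet\edge{z}\bullet\edge{a_1}\cdots\edge{a_r}\bullet\edge{k}\bullet . \]
\item A negative clause with occurrences $b_1,\dots,b_r$ has the gadget
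\[ \bullet\bedge{k}\bullet\edge{b_1}\cdots\edge{b_r}\bullet\bedge{z}\bullet . \]
\item Each positive occurrence $a$ and negative occurrence $b$ of the same variable have a \emph{conflict gadget}
\[ \bullet\edge{a}\bullet\bedge{b}\bullet . \]
\end{itemize}
To make everything reachable, list the gadget states as $s_1,\dots,s_n$, gadget by gadget and along each path.
Add \emph{connector} states $\bot_1,\dots,\bot_n$ with arcs $\bot_i\to s_i$ and $\bot_i\to\bot_{i+1}$, and label each of these arcs with a fresh \emph{connector event} of its own.
The result, with initial state $\bot_1$, is the TS $A_\varphi$.
It is modest.
No event appears twice in a gadget, so arcs with the same label share no endpoint.
The reduction outputs the modest TS
\[
A^\tau_\varphi=
\begin{cases}
\Sp(A_\varphi) & \text{in case (I)},\\
\Mir(A_\varphi) & \text{in case (II)},\\
\Sp(\Mir(A_\varphi)) & \text{in case (III)},
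\end{cases}
\]
which can be computed in polynomial time.

\subsection{Details of the Key Region}

We first read off a model from a single region.

\begin{lemma}\label{lem:sound}
If $A^\tau_\varphi$ has the $\tau$-ESSP, then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Every arc $s\edge{e}t$ of $A_\varphi$ has become a directed path from $s$ to $t$, labeled by a word $w_e$ that depends only on $e$.
In case (I), $w_e=e'e''$.
In the other cases, $w_e=UVVU$, where $U=u_e$ and $V=v_e$ in case (II), and $U=u_e'u_e''$ and $V=v_e'v_e''$ in case (III).

The first letter of $w_k$ occurs at all sources of $k$ in $A_\varphi$.
It does not occur at $\key$, so some $\tau$-region $(\val,\sig)$ inhibits it there.
Then all sources of $k$ have the value $1-\val(\key)$.

Extend \inp\ to \res, \out\ to \set, and \used\ and \free\ to \nop.
Now every letter, and by composition every word, acts as a total map on $\{0,1\}$.
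The map of $w_e$ sends $\val(s)$ to $\val(t)$ for every arc $s\edge{e}t$ of $A_\varphi$.
We claim that this map is the identity or a constant.
In case (I), this holds for each letter, since $\swap\notin\tau$.
In the other cases, if $U$ or $V$ acts as a constant, then so does $UVVU$.
If neither does, then both act as involutions, and $UVVU$ acts as the identity.
This proves the claim, and so the following holds in $A_\varphi$:
\begin{equation}\tag{$*$}
\text{If one $e$-arc changes the value, then all targets of $e$ have the same value.}
\end{equation}
From here on we use only $(*)$, which is preserved by exchanging $0$ and $1$.
So assume that $\key$ has value $0$ and all sources of $k$ have value $1$.

The $z$-arc of the key gadget leads from $1$ to $0$, so all targets of $z$ have value $0$.
Hence the path $a_1\cdots a_r$ of a positive clause leads from $0$ to $1$.
Select an occurrence $a_i$ whose arc on this path leads from $0$ to $1$.
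By $(*)$, all its targets have value $1$.
Likewise, the path $b_1\cdots b_r$ of a negative clause leads from $1$ to $0$, and we select an occurrence $b_j$ all of whose targets have value $0$.
No variable has both a positive and a negative selected occurrence, because the middle state of their conflict gadget is a target of both.
So the selected literals, one from each clause, can all be made true.
\end{proof}

Conversely, a model provides the instance of (S2) for $k$ and $\key$.

\begin{lemma}\label{lem:key}
If $\varphi$ is satisfiable, then some elementary set of $A_\varphi$ contains all endpoints of $k$ but not $\key$.
\end{lemma}

\begin{proof}
Fix a model, and select in each clause one occurrence of a true literal.
Give the value $1$ to all endpoints of $k$ and all sources of $z$.
Give the value $0$ to all targets of $z$, including $\key$, and to the connectors.
Along each path $a_1\cdots a_r$ or $b_1\cdots b_r$, let the value change exactly at the selected occurrence.
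In a conflict gadget, give the middle state the truth value of the variable.
Give an outer state the opposite value if its arc is labeled by a selected occurrence, and the same value otherwise.

Let $X$ be the set of states of value $1$.
All arcs of a selected positive occurrence enter $X$.
All arcs of $z$ and of a selected negative occurrence leave $X$.
No other gadget arc crosses the border of $X$, and each connector event has only one arc.
So $X$ is elementary.
\end{proof}

Section~\ref{sec:secondary} shows that all other instances of (S1) and (S2) hold for every $\varphi$.
This gives the last lemma.

\begin{lemma}\label{lem:complete}
If $\varphi$ is satisfiable, then $A_\varphi$ is fully separated.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\varphi$ is satisfiable, then $A^\tau_\varphi$ is $\tau$-feasible by Lemmas~\ref{lem:complete}, \ref{lem:mirror} and~\ref{lem:split}.
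If $A^\tau_\varphi$ is $\tau$-feasible, then it has the $\tau$-ESSP.
If it has the $\tau$-ESSP, then $\varphi$ is satisfiable by Lemma~\ref{lem:sound}.
So the three statements are equivalent, and both problems are NP-hard.
\end{proof}

\section{Conclusion}

The hardness of all 77 types comes from the one TS $A_\varphi$, and the type only decides which substitutions are applied to it.
The graph underlying $A_\varphi$ is a subgraph of a ladder.
Therefore $A^\tau_\varphi$ is planar, and each state has at most three neighbors in cases (I) and (II) and at most six in case (III).
Degree bounds are not part of Theorem~\ref{thm:main}, and we have not tried to match the bound of four remarked in~\cite{TR18} or the optimal bounds of~\cite{T19b}.

Three different outputs are needed.
Unless $\mathrm{P}=\mathrm{NP}$, no reduction from satisfiability to language viability of modest TSs works for two of the types $\tau_1$, $\tau_2$ and $\tau_4\cup\{\used\}$ at once.
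The $\tau_1$-ESSP implies the ESSP for the flip flop type $\tau_1\cup\{\swap\}$.
That in turn implies the $\tau_2$-ESSP, as one can complement a region to inhibit by \inp\ and then replace \out\ by \swap.
So a common reduction for $\tau_1$ and $\tau_2$ would also work for flip flop nets, whose ESSP is decidable in polynomial time~\cite{S96}.
Next, the ESSP for $\tau_4\cup\{\used\}$ forces each event to occur at all of its targets, and such an event never has the signature \inp\ or \out.
So a common reduction for this type and $\tau_1$ or $\tau_2$ would map exactly the satisfiable formulas to TSs in which every event occurs at every state, which is easy to test.

\section{Technical Proofs from Section~\ref{sec:main}}\label{sec:tech}

In cases (I) and (III), let \enter\ be one of $\out,\set,\swap$ that belongs to $\tau$.
It maps $0$ to $1$.
Events whose signature is not mentioned get \nop.

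\begin{proof}[Proof of Lemma~\ref{lem:split}]
We use three kinds of $\tau$-regions of $\Sp(A)$.
\begin{itemize}
\item A $\tau$-region of $A$ has a \emph{lift}, in which $m_\alpha$ takes the value of the source of $\alpha$, each $e'$ gets \nop, and each $e''$ gets the signature of $e$.
\item The set $M_e$ of new states on the $e$-arcs is a support, with \enter\ for $e'$ and \inp\ for $e''$.
\item The set of old states is a support, with \inp\ for every $e'$ and \enter\ for every $e''$.
\end{itemize}

\emph{SSP.}
Two old states are separated by a lift.
So are two states of $M_e$, since distinct $e$-arcs have distinct sources.
Every other pair is separated by some $M_e$.

\emph{ESSP.}
The region $M_e$ inhibits $e''$ wherever it does not occur.
The region of old states inhibits $e'$ at all new states.
It remains to inhibit $e'$ at an old state $s$ that is not a source of $e$.
Take a $\tau$-region of $A$ with value $1$ on all sources of $e$ and value $0$ on $s$.
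All targets of $e$ have the same value $b=\sig(e)(1)$.
Lift this region, and then change it as follows: the states of $M_e$ get the value $0$, the event $e'$ gets \inp, and $e''$ gets \nop\ if $b=0$ and \enter\ if $b=1$.
The result is a $\tau$-region that inhibits $e'$ at $s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mirror}]
In case (I), every elementary set is the support of a $\tau$-region, with \inp\ for the leaving events and \enter\ for the entering ones.
So (S1) gives the $\tau$-SSP.
Suppose that $e$ does not occur at $s$.
If $s$ is not an endpoint of $e$, use (S2).
Otherwise there is an arc $r\edge{e}s$, and (S1) gives an elementary set that contains $r$ but not $s$.
All $e$-arcs leave this set, so it contains all sources of $e$.

In cases (II) and (III), choose $c\in\tau\cap\{\set,\res\}$, and let $\gamma$ be its constant value.
We show that $\Mir(A)$ is weakly $\tau$-feasible, again with three kinds of regions.
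\begin{itemize}
\item An elementary set $X$ of $A$ has a \emph{lift}, which agrees with $X$ on the old states.
On the replacement of an arc $\alpha=(s\edge{e}t)$ it is given by the table below.
The row depends only on $e$, because $X$ is elementary.
\[
\begin{array}{cc|ccc|cc}
s & t & \alpha_1 & \alpha_2 & \alpha_3 & u_e & v_e\\ \hline
b & b & b & b & b & \nop & \nop\\
1-\gamma & \gamma & 1-\gamma & \gamma & \gamma & \nop & c\\
\gamma & 1-\gamma & 1-\gamma & \gamma & \gamma & \swap & c
\end{array}
\]
\item The set $I_e$ of all new states on the $e$-arcs and its complement are supports, with \swap\ for $u_e$.
\item The set $J_e$ of the states $\alpha_2$ on the $e$-arcs and its complement are supports, with \swap\ for $v_e$.
\end{itemize}

\emph{Separating states.}
Two old states are separated by a lift, by (S1).
Any other pair is separated by some $I_e$, unless both states lie in the same $I_e$.
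If they then belong to distinct $e$-arcs, lift an elementary set that separates the sources of these arcs.
No $e$-arc crosses its border, so the first row applies and the lift separates the two states.
If they belong to the same arc $\alpha$, then $J_e$ separates $\alpha_2$ from $\alpha_1$ and $\alpha_3$.
To separate $\alpha_1$ from $\alpha_3$, lift an elementary set that separates the two ends of $\alpha$.

\emph{Separating the sources of an event from another state.}
The sources of $v_e$ are exactly the states of $I_e$, which is a support.
The sources of $u_e$ are the endpoints of $e$ in $A$ and the states of $I_e\setminus J_e$.
Let $s$ be any other state.
If $s\in J_e$, use the complement of $J_e$.
If $s\in I_f$ with $f\neq e$, use the complement of $I_f$.
If $s$ is old, lift the set that (S2) gives for $e$ and $s$; the first row applies to $e$ with $b=1$.

So $\Mir(A)$ is weakly $\tau$-feasible.
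Finally, every target of an event $g$ in $\Mir(A)$ is also a source of $g$.
If a support contains all sources of $g$, then in case (II) we may therefore change the signature of $g$ to \used.
This inhibits $g$ at all states outside the support and gives the $\tau$-ESSP.
\end{proof}

\section{Concluding Full Separation from the Key Region}\label{sec:secondary}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Two distinct events appear together in at most one gadget, unless they are $k$ and $z$.
Moreover, $k$ and $z$ label adjacent arcs only in the key gadget, because clauses are nonempty.

Each connector event has only one arc.
So whether a set is elementary depends only on the gadget arcs, and connectors can be added or removed at will.
In particular, every set of connectors is elementary, and so is the state set of a gadget.
For a gadget event $f$, an \emph{$f$-cut} is a set of states with two properties.
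From each gadget with an $f$-arc, it contains exactly the states on the source side of that arc.
From each other gadget, it contains all states or none.
All $f$-arcs leave an $f$-cut and no other gadget arc crosses its border, so it is elementary.

\emph{(S1).}
A connector is separated from all other states by its singleton.
States of different gadgets are separated by one of these gadgets.
Two states of the same gadget are separated by an $f$-cut, where $f$ labels an arc between them.

\emph{(S2).}
Suppose that $s$ is not an endpoint of $e$.
If $s$ is a connector, take the set of all other states.
So let $s$ belong to a gadget $P$.
If $e$ is a connector event, then at most one of its endpoints is a gadget state.
By (S1), some elementary set contains this endpoint, if there is one, but not $s$, and we add all connectors to it.
If $e$ is a gadget event that does not appear in $P$, take the complement of $P$.

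Otherwise, walk along $P$ from its $e$-arc towards $s$, and let $f$ label the first arc that is passed.
If $\{e,f\}\neq\{k,z\}$, then $P$ is the only gadget with both $e$ and $f$.
Take an $f$-cut, or the complement of one, that contains the $e$-arc of $P$ and all gadgets without $f$.
This set contains all endpoints of $e$ but not $s$.

If $\{e,f\}=\{k,z\}$, then $P$ is the key gadget.
If $e=z$, then $s$ is a target of $k$.
Every target of $k$ is an end of its gadget, so the states that are not targets of $k$ form a $k$-cut, and this cut contains all endpoints of $z$.
If $e=k$, then $s=\key$, and Lemma~\ref{lem:key} provides the required set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBD97}
E.~Badouel, L.~Bernardinello and P.~Darondeau.
The synthesis problem for elementary net systems is NP-complete.
\emph{Theoretical Computer Science} 186:107--134, 1997.

\bibitem{BBD15}
E.~Badouel, L.~Bernardinello and P.~Darondeau.
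\emph{Petri Net Synthesis}.
Springer, 2015.

\bibitem{ER90}
A.~Ehrenfeucht and G.~Rozenberg.
Partial (set) 2-structures, Parts I and II.
\emph{Acta Informatica} 27:315--368, 1990.

\bibitem{G78}
E.~M. Gold.
Complexity of automaton identification from given data.
\emph{Information and Control} 37:302--320, 1978.

\bibitem{H94}
K.~Hiraishi.
Some complexity results on transition systems and elementary net systems.
\emph{Theoretical Computer Science} 135:361--376, 1994.

\bibitem{S96}
V.~Schmitt.
Flip-flop nets.
In \emph{STACS 1996}, LNCS 1046. Springer, 1996.

\bibitem{T19a}
R.~Tredup.
Tracking down the bad guys: Reset and set make feasibility for flip-flop net derivatives NP-complete.
arXiv:1909.05968, 2019.

\bibitem{T19b}
R.~Tredup.
The complexity of synthesizing nop-equipped boolean nets from $g$-bounded inputs (technical report).
arXiv:1911.05834, 2019.

\bibitem{TR18}
R.~Tredup and C.~Rosenke.
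Towards completely characterizing the complexity of boolean nets synthesis.
arXiv:1806.03703, 2018.

\bibitem{TR19}
R.~Tredup and C.~Rosenke.
On the hardness of synthesizing boolean nets.
In \emph{ATAED 2019}, CEUR Workshop Proceedings, 2019.

\end{thebibliography}

\end{document}
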